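\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\rp}{\mathrm{RP}}
\newcommand{\score}{\mathit{score}}
\newcommand{\need}{\mathit{need}}
\newcommand{\pts}{\mathit{pts}}

\title{Bribery under Arbitrary Scoring Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faliszewski, Hemaspaandra, and Hemaspaandra proved that weighted bribery under a
fixed scoring vector $(\alpha_1,\ldots,\alpha_m)$ is in $\p$ if
$\alpha_2=\cdots=\alpha_m$ and is $\np$-complete otherwise. Their hardness needs
very large weights. Hemaspaandra and Schnoor later classified unweighted,
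unpriced bribery for \emph{pure} scoring rules. We classify bribery with
unboundedly many candidates for arbitrary scoring rules, pure or not. For
weighted voters, the boundary $\alpha_2=\cdots=\alpha_m$ persists when the
weights are written in unary. For priced voters, plurality, veto, 2-approval,
and 2-veto are easy, the rule $(1,0,\ldots,0,-1)$ is equivalent to minimum-cost
exact bipartite matching, and all other nontrivial vectors are hard. For voters
with neither weights nor prices, we remove purity for all rules with
polynomially bounded entries. Here a new parameter appears: the complexity for
$(0,\ldots,0,-b,-a)$ is governed by the ratio $a/b$.
\end{abstract}

\section{Introduction}

The subject of this paper is the difficulty of deciding whether a favored
candidate can be made to win under a scoring rule by paying some of the voters
to change their votes.

A scoring rule awards points according to the positions that the candidates
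occupy in the votes. Plurality, veto, and the Borda count are familiar examples.
Voters may differ in weight, as shareholders do, and they may differ in price.
The number of candidates is small in politics but can be enormous when agents
rank documents or plans. One would like to know, for every rule and every kind
of voter, whether bribery is easy.

Faliszewski, Hemaspaandra, and Hemaspaandra~\cite{FHH09} answered this question
for a fixed number of candidates. Their central theorem, which builds on a
dichotomy for manipulation~\cite{HH07}, says that weighted bribery under
$(\alpha_1,\ldots,\alpha_m)$ is in $\p$ if $\alpha_2=\cdots=\alpha_m$ and is
$\np$-complete otherwise. The hardness comes from Partition, and they show that
it disappears when the weights are written in unary. The exponent of that
algorithm depends on $m$. So their results leave open which rules resist bribery
when the weights are small and the number of candidates is part of the input.

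Later work treated unboundedly many candidates. Lin~\cite{Lin11} studied
$k$-approval and $k$-veto, including variants in which $k$ depends on $m$.
Fitzsimmons and Hemaspaandra~\cite{FH23} settled the last priced cases for
constant $k$. The broadest result is the dichotomy of Hemaspaandra and
Schnoor~\cite{HS16} for voters with neither weights nor prices. It applies to
pure rules~\cite{BD10}, in which each vector arises from the previous one by
inserting an entry. Its hard cases of course stay hard with weights or prices.
As far as we know, no general classification was available for prices, for small
weights, or for rules that are not pure.

We give such classifications. Our reductions take the scoring vector as part of
their input, so they need no relation between the vectors of different lengths.
The table lists the nontrivial easy cases. First-Last is the vector
$(1,0,\ldots,0,-1)$.

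\begin{center}
\begin{tabular}{l|p{8.2cm}|l}
Voters & Easy vectors & Theorem\\ \hline
unary weights & plurality & \ref{thm:weighted}\\
prices & plurality, veto, 2-approval, 2-veto (First-Last is equivalent to
minimum-cost exact matching) & \ref{thm:priced}\\
neither & plurality, veto, 2-approval, 3-veto, First-Last, and
$(0,\ldots,0,-b,-a)$ with $a/b$ bounded & \ref{thm:plain}
\end{tabular}
\end{center}

Hardness in the first two rows carries no hypothesis on the entries of the
vector. In the first row, with four exceptions, the weights $1$ and $3$ suffice.
The third row contains the bribery dichotomy of~\cite{HS16}. It also shows that
their list of easy rules does not survive unchanged without purity: bribery
under $(0,\ldots,0,-1,-a)$ is in $\p$ for each constant $a$, but it is
$\np$-complete for $a=m$.

The classification has two limits. First, we do not decide whether priced
bribery for First-Last is in $\p$. We show that this is the same question as for
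a well-known matching problem, and that with unary prices the problem is in
$\rp$. Second, in the third row, vectors that are constant outside the first
three and last three positions must be written in unary. We prove that this
proviso cannot simply be dropped.

Section~\ref{sec:prelim} fixes our terminology. Section~\ref{sec:dense} gives
one reduction that covers almost all vectors. Section~\ref{sec:wp} proves the
theorems for weights and prices, and Section~\ref{sec:plain} treats voters who
have neither.

\section{Preliminaries}\label{sec:prelim}

\subsection{Scoring Vectors and Scoring Rules}

A vote is a linear order of a set $C$ of $m$ candidates. A \emph{scoring vector}
is a sequence $\alpha=(\alpha_1,\ldots,\alpha_m)$ of rationals with
$\alpha_1\ge\cdots\ge\alpha_m$. A vote of weight $w$ gives $w\alpha_i$ points to
the candidate in position $i$, and all candidates with the highest score win.
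The favored candidate is always $p$, and the \emph{surplus} of $c$ is
$\score(c)-\score(p)$. We write $G=\alpha_1-\alpha_m$.

We identify vectors that differ by a shift and a positive scaling. A vector is
\emph{trivial} if $G=0$. The vector \emph{$k$-approval} has $k$ ones followed by
zeros, and \emph{$k$-veto} has zeros followed by $k$ entries $-1$. For $k=1$
these are plurality and veto. Thus $\alpha_2=\alpha_m$ holds exactly for the
trivial vector and plurality.

For $m\ge8$, call $\alpha$ \emph{dense} if $\alpha_4>\alpha_{m-3}$ and
\emph{sparse} otherwise. We always normalize a nontrivial sparse vector to
\[
(a_1,\ldots,a_t,0,\ldots,0,-b_s,\ldots,-b_1),\qquad 0\le t,s\le3,
\]
where the $a_i$ and $b_j$ are positive integers with greatest common divisor
$1$. Its nonzero positions are \emph{special}, and each of them is
\emph{positive} or \emph{negative}. The six \emph{basic} vectors are the trivial
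vector, plurality, veto, 2-approval, 2-veto, and First-Last. Every other sparse
vector has three special positions, or two with different absolute values.

A \emph{scoring rule} is a polynomial-time function that maps $m$, given in
unary, to a vector $f(m)$ of length $m$. It is \emph{pure} if $f(m)$ is always
obtained from $f(m+1)$ by deleting an entry. For a pure rule, the fourth largest
entry never decreases with $m$ and the fourth smallest never increases. Hence
either $f(m)$ is dense for all large $m$, or it is always sparse and its special
entries eventually stop changing.

\subsection{Bribery Problems}

\begin{description}
\item[Name:] $\alpha$-bribery.
\item[Given:] Candidates $C$, a list of $n$ voters, each with a vote, a weight,
and a price, a candidate $p\in C$, and a budget.
\item[Question:] Can $p$ be made a winner by changing the votes of a set of
voters whose total price is within the budget?
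\end{description}
Weights and prices are nonnegative integers, in binary unless stated otherwise.
In \emph{weighted} bribery all prices are $1$, in \emph{priced} bribery all
weights are $1$, and in \emph{plain} bribery both are. We call the votes cast by
bribed voters \emph{new} votes. Moving $p$ to the top of a new vote never hurts
$p$. We use the following known algorithms.

\begin{theorem}\label{thm:known}
The following problems are in $\p$.
\begin{enumerate}
\item For plurality, weighted bribery, and bribery with prices and unary
weights~\cite{FHH09}.
\item For each fixed vector, bribery with prices and unary weights~\cite{FHH09}.
\item For veto~\cite{Lin11} and 2-veto~\cite{FH23}, priced bribery.
\item For 2-approval and 3-veto~\cite{Lin11} and for First-Last~\cite{HS16},
plain bribery.
\end{enumerate}
\end{theorem}

\subsection{Reductions and Uniform Hardness}

Our reductions start from the following $\np$-complete problem~\cite{GJ79}.
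\begin{description}
\item[Name:] 3DM.
\item[Given:] Disjoint sets $X,Y,Z$ of size $q$ and a list of $N$ triples from
$X\times Y\times Z$.
\item[Question:] Is there a perfect matching, that is, a set of $q$ disjoint
triples?
\end{description}
We assume that every element lies in some triple and, repeating triples if
necessary, that $N\ge2q>0$. Let $\delta_x$ be the number of triples that contain
$x$.

\begin{definition}
A bribery problem is \emph{uniformly hard} on a class $\mathcal A$ of vectors if
there are a polynomial $\varphi$ and a polynomial-time algorithm that, given a
3DM instance $I$ and any $\alpha\in\mathcal A$ of length at least
$\varphi(|I|)$, outputs an equivalent instance of that problem for $\alpha$.
\end{definition}

For a class whose membership is easy to test, as it is for all of ours, uniform
hardness has two consequences for a rule $f$. If $f(m)\in\mathcal A$ for all
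large $m$, then the problem for $f$ is $\np$-complete. If $f(m)\in\mathcal A$
for infinitely many $m$, then the problem is not in $\p$ unless 3DM is
\emph{infinitely often easy}, meaning that some polynomial-time algorithm solves
it on all inputs of infinitely many lengths. To see this, take $\varphi$
increasing, and on inputs of length $\ell$ search for a suitable $m$ between
$\varphi(\ell)$ and $\varphi(\ell+1)$.

Our elections consist of \emph{main} votes, which encode the instance, and
\emph{setup} votes, which adjust the scores. As Hemaspaandra and
Schnoor~\cite{HS16} emphasize, the difficulty is to keep the briber away from
the setup votes.

\section{Dense Vectors}\label{sec:dense}

Dense vectors are hard for every kind of voter.

\begin{theorem}\label{thm:dense}
Plain bribery is uniformly hard on the dense vectors.
\end{theorem}

We will give one candidate $B$ such a large surplus that every bribe must remove
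as much of it as possible. Call a vote \emph{safe} if it gives $B$ fewer than
$G$ points more than it gives $p$. Safe votes will then be useless to the
briber. Lemmas that realize prescribed scores are standard~\cite{BD10,HHS14}.
We need one that uses only safe votes.

\begin{lemma}\label{lem:scores}
Let $m\ge5$ and $\alpha_2>\alpha_m$, and let $p,B,D$ be distinct candidates.
Suppose we are given a list of unweighted votes, an integer $L\ge0$ in unary,
and for each other candidate $c$ a target $\theta(c)$, presented as a list of
differences $\alpha_i-\alpha_j$ that sum to it. In polynomial time we can add
unweighted votes so that each such $c$ has surplus $\theta(c)$, the surplus of
$B$ is unchanged, and $D$ has surplus at most $-LG$. If
$\alpha_2>\alpha_{m-1}$, then all added votes are safe.
\end{lemma}

\begin{proof}
First add pairs of votes, one beginning with $p>B$ and the other with $B>p$.
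Both are safe. A pair leaves the surplus of $B$ unchanged and lowers the sum of
all surpluses by $\sum_i(\alpha_1+\alpha_2-2\alpha_i)\ge G$. After polynomially
many pairs, that sum is at most the surplus of $B$ plus $\sum_c\theta(c)-LG$.

Next choose a permutation $\pi$ of the positions. If $\alpha$ takes exactly two
values, each at least twice, let $\pi$ cyclically shift the positions of each
value. Otherwise let $\pi$ cyclically shift all positions by one, so that
$\pi(\ell)=\ell+1$ for $\ell<m$. Then $\pi$ has no fixed point, and if
$\alpha_2>\alpha_{m-1}$ we have $\alpha_\ell-\alpha_{\pi(\ell)}<G$ for all
$\ell$. A \emph{block} consists of the following $m(m-2)$ votes. For each
$\ell$, put $B$ in position $\ell$ and $p$ in position $\pi(\ell)$, arrange the
other candidates in the other positions, and take all $m-2$ cyclic shifts of
that arrangement. A block gives every candidate $(m-2)\sum_i\alpha_i$ points.

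Given $c$ and positions $i\ne j$, choose $\ell$ with
$\ell,\pi(\ell)\notin\{i,j\}$. For this $\ell$, use an arrangement with $c$ in
position $j$ and $D$ in position $i$, and exchange $c$ and $D$ in that one vote.
The modified block adds $\alpha_i-\alpha_j$ to the surplus of $c$, subtracts the
same amount from that of $D$, and changes no other surplus. The current surplus
of $c$ is a sum of polynomially many differences, so polynomially many modified
blocks bring it to $\theta(c)$. The sum of all surpluses does not change, which
gives the bound for $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $m\ge3q(4q+1)+8$ and $\Delta=\alpha_4-\alpha_{m-3}>0$. The positions
$5,\ldots,m-4$ contain $4q+1$ disjoint intervals of length $3q$. On one of them,
the \emph{window}, the largest and smallest entries differ by some
$\sigma\le\Delta/(4q+1)$. Let $u$ be its last position and let $\mu=\alpha_u$.

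If $\alpha_4-\mu\ge\Delta/2$, call positions $2,3,4$ \emph{active}. Otherwise
call positions $m-3,m-2,m-1$ active. Assign one active position to each of
$X,Y,Z$. For $c\in R=X\cup Y\cup Z$, let $\mu+d_c$ be the entry at the position
assigned to $c$. In both cases
\begin{equation}\label{eq:gap}
|d_c|\ge\Delta/2>2q\sigma .
\end{equation}

The candidates are $p$, the elements of $R$, and $m-3q-1$ others. Fix a vote
$v^*$ with $p$ first and $R$ in the window. The candidates below the window in
$v^*$ are \emph{low}, and the last of them is $B$. Those between $p$ and the
window are \emph{high}, and one of them is $D$.

Each triple gives a main vote. It has $B$ first, $p$ last, the three elements of
the triple in their active positions, and the rest of $R$ in the first $3q-3$
positions of the window. The remaining candidates have the same positions in all
main votes. For a low candidate $c$, let $\mathit{old}(c)$ and $\mathit{new}(c)$
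be its points in a main vote and in $v^*$.

Add $N-2q$ votes with $p$ first and $B$ last. They are safe, and they leave $B$
with surplus $2qG$. By Lemma~\ref{lem:scores}, add safe votes so that the
surplus of $c$ is
\[
\begin{array}{ll}
qG+q(\mathit{old}(c)-\mathit{new}(c))&\text{if $c$ is low},\\
qG+d_c-q\sigma&\text{if $c\in R$},\\
\text{at most }-2qG&\text{if $c$ is high}.
\end{array}
\]
Note that $B$ already satisfies the first line. The budget is $q$.

Given a perfect matching, change its $q$ main votes to $v^*$. Then $p$ gains
$qG$ points, the low candidates tie with $p$, and no high candidate beats $p$.
Each $c\in R$ loses at least $q\mu+d_c$ points and gains at most
$q(\mu+\sigma)$. So $p$ wins.

Conversely, consider a successful bribery. One bribe lowers the surplus of $B$
by at most $2G$, and by less if the bribed vote is safe. So exactly $q$ votes
are bribed, all of them main, and $p$ gains exactly $qG$ points. A low candidate
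$c$ can therefore receive at most $q\cdot\mathit{new}(c)$ points from the new
votes. Summed over the low candidates, this is the least that they can receive.
Hence in every new vote they take the $m-u$ smallest entries, and each $c\in R$
receives at least $\mu$. If $c\in R$ belongs to $\ell_c$ of the bribed triples,
it loses at most $q(\mu+\sigma)+\ell_cd_c$ points. Its final surplus is thus at
least $(1-\ell_c)d_c-2q\sigma$. By~\eqref{eq:gap}, we get $\ell_c\ge1$ if
$d_c>0$ and $\ell_c\le1$ if $d_c<0$. The numbers $\ell_c$ sum to $q$ on each of
$X,Y,Z$, so they all equal $1$.
\end{proof}

\section{Weights, Prices, and Two Classification Theorems}\label{sec:wp}

Our main theorem says that the boundary found in~\cite{FHH09} does not depend on
large weights once the number of candidates can grow.

\begin{theorem}\label{thm:weighted}
Weighted bribery is in $\p$ on the vectors with $\alpha_2=\cdots=\alpha_m$. On
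all other vectors it is uniformly hard, even with unary weights. Except for
veto, 2-veto, 2-approval, and First-Last, the weights $1$ and $3$ suffice.
\end{theorem}

By Theorem~\ref{thm:known}, the same boundary holds for voters who have both
prices and unary weights. To state the result for prices alone, we need the
minimum-cost version of a problem of Papadimitriou and Yannakakis~\cite{PY82}.
\begin{description}
\item[Name:] Min-Cost Exact Bipartite Matching.
\item[Given:] A bipartite graph with red and blue edges, nonnegative integer
edge costs in binary, and integers $\ell,K\ge0$.
\item[Question:] Is there a perfect matching with exactly $\ell$ red edges and
cost at most $K$?
\end{description}
The case of zero costs is Exact Bipartite Matching, which is in
$\rp$~\cite{MVV87}. Equivalence below is with respect to polynomial-time
disjunctive truth-table reductions.

\begin{theorem}\label{thm:priced}
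Priced bribery behaves as follows.
\begin{enumerate}
\item It is in $\p$ for the trivial vector, plurality, veto, 2-approval, and
2-veto.
\item For First-Last it is equivalent to Min-Cost Exact Bipartite Matching. With
unary prices it is equivalent to Exact Bipartite Matching, and so is in $\rp$.
\item On all other vectors it is uniformly hard, even if every price is $1$ or
exceeds the budget.
\end{enumerate}
\end{theorem}

In view of Theorem~\ref{thm:dense}, only sparse vectors remain. We first encode
3DM as a problem about deleting votes. We then show that either prices or
weights can force the briber to solve that problem. The basic vectors are
treated last.

\begin{definition}
A \emph{deletion instance} for a sparse vector consists of a set $R$ of
candidates, a list of \emph{ballots}, an integer $k\ge1$, and for each $c\in R$
a number $\need(c)$, presented as a signed sum of entries of the vector. A
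ballot places distinct members of $R$ in some of the special positions. For a
set $F$ of ballots, let $\pts_F(c)$ be the points that $c$ gets from $F$. We
call $F$ \emph{feasible} if $\pts_F(c)\ge\need(c)$ for all $c\in R$.
\end{definition}

The second construction below is in the spirit of the 3DM gadgets
of~\cite{HHS14,HS16}.

\begin{lemma}\label{lem:deletion}
Choose three special positions of a sparse vector, or two with different
absolute values. From a 3DM instance we can build, in polynomial time, a
deletion instance with $\|R\|\le3q+N$ whose ballots fill exactly these
positions, and which has a feasible set of exactly $k$ ballots if and only if
there is a perfect matching. If a chosen position is positive, ``exactly $k$''
may be replaced by ``at most $k$.''
\end{lemma}

\begin{proof}
\emph{Three positions.} Let their entries be $e_1,e_2,e_3$. Take
$R=X\cup Y\cup Z$ and $k=q$. Each triple gives a ballot that places its elements
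in the three positions. The needs are $e_1$ on $X$, $e_2$ on $Y$, and $e_3$ on
$Z$. Feasibility says that an element occurs at least once if its need is
positive, and at most once if its need is negative. In a feasible set of $q$
ballots, every element therefore occurs exactly once. A positive need forces at
least $q$ ballots.

\emph{Two positions.} Let their absolute values be $A>A'$. Let $R$ consist of
$X\cup Y\cup Z$ and a candidate $g_\tau$ for each triple $\tau=(x,y,z)$. The
triple gives three ballots, written with the position of absolute value $A$
first:
\[
r_\tau=(g_\tau,x),\qquad u_\tau=(y,g_\tau),\qquad v_\tau=(z,g_\tau).
\]
Given $F$, call an occurrence of a candidate \emph{good} if it is in a positive
position of a ballot in $F$, or in a negative position of a ballot outside $F$.
Other occurrences are \emph{bad}. The good occurrences of $c$ have total
absolute value $\pts_F(c)$ plus a constant independent of $F$. So by choosing
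$\need(c)$ we can put a lower bound on this total.

For $g_\tau$ we impose the bound $\min(A,2A')$. It says that the occurrence of
$g_\tau$ in $r_\tau$ is good or both of its other occurrences are good. Call
$\tau$ \emph{chosen} if the occurrence of $g_\tau$ in $r_\tau$ is bad. All
occurrences of an element of $X\cup Y\cup Z$ have the same absolute value, so
for an element we can require either ``at least one good'' or ``at most one
bad.''

A perfect matching determines a set $F$ as follows. If $\tau$ is in the
matching, make the occurrence of $g_\tau$ bad in $r_\tau$ and good in $u_\tau$
and $v_\tau$. Otherwise do the reverse. The size of this set depends only on
$N$, $q$, and the two signs. Let $k$ be that size.

Suppose that the signs differ. Then each ballot has one good and one bad
occurrence. Require at least one good occurrence of each element of $X$, and at
most one bad occurrence of each element of $Y\cup Z$. The set determined by a
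perfect matching is feasible. Conversely, for a feasible set of any size, the
chosen triples cover $X$ and are disjoint on $Y\cup Z$. So they form a perfect
matching.

Suppose that the signs agree. Then each ballot is good or bad as a whole.
Require at most one bad occurrence of each element of $X$, and at least one good
occurrence of each element of $Y\cup Z$. The set determined by a perfect
matching is feasible and leaves $N+q$ ballots good. Conversely, if $\|F\|=k$, or
if the positions are positive and $\|F\|\le k$, then at most $N+q$ ballots are
good. Feasibility requires at least $N-q$ good ballots $r_\tau$, at least $q$
good ballots $u_\tau$, and at least $q$ good ballots $v_\tau$. So all three
bounds are tight. Each $x\in X$ then lies in exactly one chosen triple, and each
element of $Y\cup Z$ has exactly one good occurrence. Since $u_\tau$ and
$v_\tau$ are good for every chosen $\tau$, the chosen triples are disjoint.
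\end{proof}

\begin{lemma}\label{lem:force}
Let $\alpha$ be sparse with $\alpha_2>\alpha_m$. From a deletion instance with
$\|R\|+10\le m$ and $k$ in unary, we can build in polynomial time a priced
instance with prices $1$ and $k+1$, and a weighted instance with weights $1$ and
$3$. Both have budget $k$ and one main vote for each ballot. In both, the sets
of voters that can be bribed successfully are exactly the feasible sets of $k$
ballots.
\end{lemma}

\begin{proof}
In the priced instance let $\omega=1$, and give main votes price $1$ and setup
votes price $k+1$. In the weighted instance let $\omega=3$, and give main votes
weight $3$ and setup votes weight $1$.

The candidates are $p$, the members of $R$, three \emph{low} candidates
$c_{m-2},c_{m-1},c_m$, and at least six \emph{fillers}. Put $B=c_m$ and let $D$
be a filler. Complete each ballot to a main vote by placing fillers in its
unused special positions. Add $\omega k$ setup votes with $B$ first and $p$
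last. Then use Lemma~\ref{lem:scores} to make the surplus
$\omega k(\alpha_1-\alpha_i)$ for $c_i$, $\omega(k\alpha_1+\need(c))$ for
$c\in R$, and at most $-2\omega kG$ for each filler.

Given a feasible set of $k$ ballots, change these votes to have $p$ first, $R$
in zero positions, and each $c_i$ in position $i$. Then $p$ wins.

Conversely, bribing a main vote lowers the surplus $\omega kG$ of $B$ by at most
$\omega G$. A setup vote is unaffordable in the priced instance, and in the
weighted instance bribing it lowers that surplus by at most $2G<\omega G$. So a
successful bribery changes a set $F$ of exactly $k$ main votes, and $p$ gains
exactly $\omega k\alpha_1$ points. The low candidates must then take the three
smallest entries in every new vote. Hence the new votes give no negative points
to $R$, and $F$ is feasible.
\end{proof}

We turn to the basic vectors. We will use the following observation twice. If
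nonnegative integers $x_c$ sum to $2j$ and none exceeds $j$, then there are $j$
pairs of distinct candidates in which each $c$ occurs $x_c$ times. Simply write
each $c$ in $x_c$ consecutive slots and pair slot $i$ with slot $i+j$.

\begin{lemma}\label{lem:four}
Weighted bribery with unary weights is uniformly hard on veto, 2-veto,
2-approval, and First-Last.
\end{lemma}

\begin{proof}
It is $\np$-complete to decide whether positive integers $w_1,\ldots,w_{3q}$,
written in unary and summing to $qS$, can be split into $q$ groups of sum $S$
each~\cite{GJ79}. So it suffices to reduce from this problem. Let $m\ge q+4$ and
$W=2qS$. Call $q$ candidates other than $p$ \emph{bins}, and let $B$ be a
further candidate. Create $3q$ heavy voters with weights $2w_i$ who rank $p$
last. The budget is $3q$. The other voters have weight $1$ and are chosen as
follows, using the observation above in the last two cases.
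\begin{itemize}
\item Veto: the bins get no vetoes, and every other candidate gets $2S$.
\item First-Last: each bin is first in $W+2S$ votes, and $B$ is last in all of
these.
\item 2-approval: $p$ gets no approvals, each bin gets $W-2S$, and every other
candidate gets $W$.
\item 2-veto: $B$ gets no vetoes, each bin gets $W-2S$, and every other
candidate gets $W$.
\end{itemize}
We use an exchange argument from~\cite{FHH09}. If a light voter is bribed, then
some heavy voter is not. Undoing the light bribe costs $p$ at most $2G$ against
each rival, and moving $p$ to the top of the heavy vote gains at least $2G$. So
we may assume that exactly the heavy voters are bribed, and that they rank $p$
first.

Under veto and First-Last, $p$ now wins if and only if each bin is ranked last
by heavy weight at least $2S$. Under 2-approval, all second approvals must go to
bins, with weight at most $2S$ for each. Under 2-veto, every heavy voter must
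veto $B$, and each bin needs weight at least $2S$ from the remaining vetoes. In
every case this is possible exactly when the numbers can be split.
\end{proof}

Theorem~\ref{thm:weighted} now follows from Theorems~\ref{thm:known}
and~\ref{thm:dense} and Lemmas~\ref{lem:deletion}--\ref{lem:four}. Part~3 of
Theorem~\ref{thm:priced} follows from Theorem~\ref{thm:dense} and
Lemmas~\ref{lem:deletion} and~\ref{lem:force}.

Part~1 is known. For 2-approval it was stated in a workshop report
(see~\cite{FH23}), and we include a proof by the method of~\cite{FH23}. Fix the
number $j$ of bribed voters and the final score $T$ of $p$. Form a multigraph on
$C$ in which each voter is an edge, weighted by its price, between the two
candidates it approves. Add a vertex joined to each candidate by $j$ edges of
weight $0$, and another joined to each $c\ne p$ by $T$ edges of weight $0$.
Prescribe degree $T$ at the candidates, and degrees $2j$ and $mT-2n$ at the two
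added vertices. A subgraph with these degrees has exactly $n-j$ voter edges,
which represent the unbribed voters. Its edges at the first added vertex
represent the new approvals, which can be paired into votes, and those at the
second represent the margins of $p$. A subgraph of maximum weight gives a
cheapest bribery and is found by weighted $b$-matching.

It remains to treat First-Last. Fitzsimmons and Hemaspaandra~\cite{FH22} proved
that control by replacing voters under this rule is equivalent to Exact
Bipartite Matching. The following argument adapts their idea.

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:priced}]
Take a matching instance whose sides $U$ and $U'$ have the same positive size,
and assume $\ell\le\|U\|$. Write a ballot as (first, last). A blue edge $uu'$
gives the ballot $(u,u')$. A red edge $e=uu'$ gives the ballots $(u,c_e)$ and
$(c_e,u')$, where $c_e$ is a new candidate. The needs are $1$ on $U$, $-1$ on
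$U'$, and $0$ on each $c_e$. They sum to zero, so a feasible set meets each of
them with equality. Thus the feasible sets correspond to the perfect matchings,
and those of size $k=\|U\|+\ell$ correspond to matchings with $\ell$ red edges.

Apply Lemma~\ref{lem:force} and change the prices. Each main vote costs $K+1$,
and the first ballot of an edge also carries the cost of that edge. The budget
is $k(K+1)+K$, and setup votes cost more than the budget. At most $k$ main votes
are affordable, so the reduction is correct. For zero costs and $K=0$ the prices
are small enough to be written in unary.

For the converse, assume that new votes rank $p$ first. Try each number $j\le n$
of bribed voters and each final score $T$ of $p$. Scores sum to zero, so
$0\le T\le n$. Form a directed multigraph on $C$ and two more nodes $o$ and
$o'$. Each voter gives a red arc from its first to its last candidate, with its
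price as the cost. Each $c\ne p$ has $j$ blue arcs to $o$ and $mT$ blue arcs
from $o'$, all of cost $0$. We seek a set of arcs, exactly $j$ of them red, in
which outdegree minus indegree equals
\[
\beta(c)=\score(c)-T\ \ (c\ne p),\quad \beta(p)=\score(p)+j-T,\quad
\beta(o)=-j,\quad \beta(o')=mT.
\]
The red arcs are the bribed voters, the arcs into $o$ are the new last places,
and the arcs out of $o'$ are the margins of $p$. So these sets correspond to the
successful briberies with parameters $j$ and $T$, and cost is preserved.

To obtain a bipartite graph, create for each arc a left vertex for its head and
a right vertex for its tail. Join them by a blue edge of cost $0$, whose use
means that the arc is not selected. At each node $v$, add $\beta(v)$ left
vertices if $\beta(v)>0$ and $-\beta(v)$ right vertices if $\beta(v)<0$. Join
all left vertices at $v$ to all right vertices at $v$. Such an edge inherits the
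color and cost of an arc if its left end is the head of that arc, and otherwise
it is blue with cost $0$. Perfect matchings now represent exactly the required
arc sets, with the same cost and the same number of red elements.

Finally, unary costs can be removed in the standard way~\cite{PY82}. Let $\nu$
be the number of left vertices, and try each possible total cost $K'\le K$. Give
an edge the weight $w$ equal to $\nu+1$ times its cost, plus $1$ if it is red.
Replace it by a path of $2w+1$ edges in which exactly $w$ of the odd-numbered
edges are red and all other edges are blue. Then ask for $(\nu+1)K'+j$ red
edges.
\end{proof}

Du~\cite{Du26} has announced a deterministic polynomial-time algorithm for Exact
Bipartite Matching. We do not use that result. It would put First-Last with
unary prices in $\p$, and so would make Theorem~\ref{thm:priced} a true
dichotomy for unary prices.

Together with the remarks in Section~\ref{sec:prelim}, the two theorems give the
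following statement about rules. Finitely many exceptional lengths are handled
by part~2 of Theorem~\ref{thm:known}.

\begin{corollary}
Let $f$ be any scoring rule. Unless 3DM is infinitely often easy, weighted
bribery for $f$ with unary weights is in $\p$ if and only if all but finitely
many of the vectors $f(m)$ are trivial or plurality.

If $f$ is pure, this problem is $\np$-complete whenever that condition fails.
Moreover, priced bribery for a pure rule is $\np$-complete unless the rule is
eventually basic. It is equivalent to Min-Cost Exact Bipartite Matching if the
rule is eventually First-Last, and it is in $\p$ in the other five basic cases.
\end{corollary}

\section{Elections without Weights or Prices}\label{sec:plain}

Without weights or prices, Lemma~\ref{lem:force} is no longer available, and
more vectors become easy.

\begin{theorem}\label{thm:plain}
Plain bribery behaves as follows.
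\begin{enumerate}
\item It is in $\p$ for the trivial vector, plurality, veto, 2-approval, 3-veto,
and First-Last.
\item For $(0,\ldots,0,-b_2,-b_1)$ with $b_1\ge b_2>0$, it can be solved in time
$(n+1)^{\lceil b_1/b_2\rceil}$ times a fixed polynomial in the input length.
There is also a polynomial $\varphi$ such that a 3DM instance $I$ reduces to it
in polynomial time whenever $\min(m,b_1/b_2)\ge\varphi(|I|)$.
\item On all other vectors it is uniformly hard, provided that sparse vectors
are written in unary after normalization.
\end{enumerate}
\end{theorem}

For pure rules the proviso is harmless and $b_1/b_2$ is eventually constant, so
we recover the bribery dichotomy of~\cite{HS16}. Part~1 is contained in
Theorem~\ref{thm:known}. We prove part~2 first. When $t=0$, it is convenient to
call the negative of a score a \emph{penalty}.

\begin{proof}[Proof of part 2]
The algorithm refines the one in~\cite{HS16} for constant entries. Let
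$r=\lceil b_1/b_2\rceil$ and let $k$ be the budget. Let $V_1$ be the voters who
rank $p$ last, $V_2$ those who rank $p$ second to last, and $V_3$ the rest. If
$k\ge\|V_1\cup V_2\|$, accept. Otherwise, consider a successful bribery whose
new votes rank $p$ first and which uses as few voters of $V_3$ as possible. We
claim that it uses fewer than $r$ of them.

Suppose not. It suffices to find between $1$ and $r$ unbribed voters of
$V_1\cup V_2$ whose votes can be deleted with $p$ still winning. These voters
can then cast the new votes of equally many bribed voters of $V_3$, whose
restored votes penalize only rivals of $p$.

If a voter of $V_1$ is unbribed, that voter alone will do. Otherwise, group the
unbribed voters of $V_2$ by their last candidate. There are $d\ge1$ groups. If
$d\ge r$, delete one vote from each of $r$ groups. The penalty of $p$ falls by
$rb_2\ge b_1$, and any other penalty falls by at most $b_1$. If $d<r$, then
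$db_2<b_1$. Let $u$ be the largest size of a group, and delete one vote from
each group of that size. The penalty of $p$ is now at most
$d(u-1)b_2\le(u-1)b_1$, and every affected rival retains a penalty of at least
$(u-1)b_1$. This proves the claim.

Now try every set of fewer than $r$ voters of $V_3$, and all numbers $k_1,k_2$
of bribed voters of $V_1,V_2$, such that the total number $j$ of bribes is at
most $k$. These choices fix the final penalty of $p$. For each $c\ne p$ we must
choose four numbers: the bribed voters of $V_1$ who penalize $c$, the bribed
voters of $V_2$ who penalize $c$, and the new last and second-to-last places of
$c$. The latter two must sum to at most $j$, and $c$ must end with at least the
penalty of $p$. Over all candidates the four numbers must total $k_1,k_2,j,j$.
Dynamic programming with four counters decides whether such choices exist. The
new places can be assembled into $j$ votes by K\H{o}nig's edge-coloring theorem,
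applied to the bipartite multigraph between the two positions and the
candidates.

For hardness, apply Lemma~\ref{lem:deletion} to the two negative positions and
use the ballots as main votes. Here $k=2N-q$. Put $J=2k+2$ and assume
$b_1\ge Jb_2$. Besides $p$ and $R$, take $k$ \emph{large blockers} and one
\emph{small blocker}. All other candidates are \emph{anchors}, and each anchor
is last in exactly one setup vote. These votes give $J$ second-to-last places to
$p$, $J-k$ to the small blocker, $J-2$ to each $g_\tau$, and $J-\delta_x+1$ to
each $x\in X$. There are enough anchors once $m$ exceeds a suitable $O(N^2)$
bound. In each remaining setup vote, the second-to-last candidate is the next
anchor in a fixed cyclic order. The budget is $k$.

After a set $F$ of main votes is deleted, all members of $R$ have penalty at
least $Jb_2$ if and only if $F$ is feasible. So a feasible set of $k$ ballots
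gives a successful bribery, with the blockers in all new negative positions.

Conversely, $p$ always ends with penalty at least $(J-k)b_2=(k+2)b_2$. Hence
each large blocker needs a new last place. So exactly $k$ votes are bribed, and
nobody else gets a new last place. An anchor whose vote was bribed would end
with penalty at most $(k+1)b_2$. Thus only main votes are bribed, and $p$ keeps
penalty at least $Jb_2$. The small blocker must take all new second-to-last
places, so the bribed set is feasible.
\end{proof}

In particular, plain bribery for $(0,\ldots,0,-1,-m)$ is $\np$-complete. For
$(0,\ldots,0,-1,-\lceil\log^c m\rceil)$ it can be solved in quasipolynomial
time, yet for a large enough constant $c$ it is not in $\p$ unless 3DM has a
subexponential algorithm.

\begin{proof}[Proof of part 3]
By Theorem~\ref{thm:dense}, we may assume that $\alpha$ is sparse. Let $M$ be
the largest absolute value of an entry. If $t\ge1$, every integer $z\ge M^2$ is
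a sum of at most $M$ nonzero entries and at most $z/a_1+M^2$ further copies of
$a_1$. Indeed, the entries generate the integers modulo $a_1$, so fewer than
$a_1$ of them represent the residue of $z$, and what remains is a nonnegative
multiple of $a_1$. Likewise, if $t=0$, every $z\ge M^2$ is a sum of absolute
values of entries. The budget is $k$ in all four cases below.

The first three cases have $t\ge1$ and share a framework. Let $P$ be a
sufficiently large multiple of $a_1$, polynomial in $|I|$ and $M$. We give $n'$
of the candidates an \emph{excess} and make the score of each equal to $P$ plus
its excess. To do so we represent the missing amount as above and add one setup
vote for each term, with the candidate in the corresponding position. We also
put $p$ first in $P/a_1-k$ setup votes. Unless stated otherwise, unused positive
positions are given to \emph{fillers}, unused negative positions are given to
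\emph{sinks}, and everybody else is in a zero position. Sinks never have a
positive score.

Since $p$ is never in a negative position, it ends with at most $P$ points. So a
successful bribery lowers the score of each of the $n'$ candidates by at least
its excess. If $k$ main votes are bribed to rank $p$ first, then $p$ ends with
exactly $P$ points.

In Cases 1 and 2, each of the $n'$ candidates needs at most $2P/a_1$ setup votes
when $P$ is large. The setup votes and the $k$ new votes then have at most
$6(n'+1)P/a_1$ positions for fillers. We use $6(n'+1)$ fillers in rotation, so
that none gets more than $P$ points.

\smallskip\noindent\emph{Case 1: $t\ge2$ and $t+s\ge3$.}
Apply Lemma~\ref{lem:deletion} to positions $1,2,3$ if $t=3$, and to positions
$1,2,m$ if $t=2$. Then $k=q$. The ballots become the main votes, and each
$c\in R$ has excess $\need(c)$. Add $sq$ \emph{blockers} with excess $1$. A
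feasible set of $q$ ballots gives a successful bribery, in which each blocker
takes one new negative position.

Conversely, $(t+s)q$ candidates have positive excess. A bribe can lower only the
$t$ candidates in positive positions of the old vote and the $s$ candidates in
negative positions of the new one. So there are exactly $q$ bribes, and all of
these positions hold candidates with positive excess. As $t\ge2$, no setup vote
is bribed. The blockers then take all new negative positions, so the bribed set
is feasible.

\smallskip\noindent\emph{Case 2: $t=2$, $s=0$, and $a_1>a_2$.}
Take as \emph{tokens} the elements of $Y\cup Z$, together with $\delta_x-1$ new
candidates for each $x\in X$. There are $k=N+q$ tokens, and each has excess
$a_2$. For each triple $\tau=(x,y,z)$, add a candidate $g_\tau$ with excess
$\min(a_1,2a_2)$. Add main votes beginning with $y>g_\tau$, with $z>g_\tau$, and
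with $g_\tau>x'$ for each token $x'$ of $x$. Given a perfect matching, bribe the
first two of these votes for each triple in it. For each other triple bribe one
vote $g_\tau>x'$, using every token $x'$ once. Then $p$ wins.

Conversely, no vote gives points to two tokens. So every bribed vote gives
points to exactly one token, and every token gets points from exactly one bribed
vote. In particular, the setup votes for the candidates $g_\tau$ are not bribed.
Each $x$ lies in a triple $\tau$ for which no vote $g_\tau>x'$ is bribed. The
excess of $g_\tau$ is greater than $a_2$, so both $y>g_\tau$ and $z>g_\tau$ are
bribed. These $q$ triples are therefore disjoint.

\smallskip\noindent\emph{Case 3: $t=1$ and $s\ge1$, other than First-Last.}
Apply Lemma~\ref{lem:deletion} to positions $1,m$ if $s=1$, and to positions
$1,m-1,m$ otherwise. The ballots become the main votes, and each $c\in R$ has
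excess $\need(c)$. We protect setup votes by chains, an idea of Hemaspaandra and
Schnoor~\cite{HS16}.

Let $\rho=b_1/a_1$, and let $h$ be the least positive integer such that $h>k$ or
$\rho^{h-1}>k$. Then $h\le k+1$ and $\max(1,\rho)^{h-1}\le kM$. For
$0\le j\le sk$, add a chain of candidates $g_{j,1},\ldots,g_{j,h}$. For $j\ge1$
the excess of $g_{j,1}$ is $1$. All other chain members have excess $0$. Every
setup vote with a member of $R$ first has $g_{0,1}$ last. Every setup vote with
$g_{j,i}$ first, where $i<h$, has $g_{j,i+1}$ last.

We set the scores for $R$ first and then along each chain. If $J_i$ votes have
$g_{j,i}$ first, then $J_{i+1}\le\rho J_i+P/a_1+2M^2$. The bounds on $h$ make
the number of votes polynomial. One filler suffices, because it is first in at
most $n'M$ votes and $P$ is large. A feasible set of $k$ ballots gives a
successful bribery, with the candidates $g_{j,1}$, $j\ge1$, in the new negative
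positions.

Conversely, take a successful bribery and a chain $j$ none of whose members gets
a new negative position. Let $n_i$ be the number of bribed votes with $g_{j,i}$
first. The score of $g_{j,i+1}$ rises by at least $b_1n_i-a_1n_{i+1}$, so
$n_{i+1}\ge\rho n_i$. If $n_1\ge1$, then every $n_i\ge1$ and
$n_h\ge\rho^{h-1}$, which exceeds the budget. Hence $n_1=0$.

For $j\ge1$ this contradicts the excess of $g_{j,1}$. So these $sk$ chains use
up all new negative positions, and none goes to $R$ or to chain $0$. Bribing a
setup vote with a member of $R$ first would raise $g_{0,1}$ and force $n_1\ge1$
in chain $0$. Thus only bribed main votes lower the scores in $R$, and they form
a feasible set of at most $k$ ballots.

\smallskip\noindent\emph{Case 4: $t=0$, $s=3$, and $b_1>b_3$.}
Apply Lemma~\ref{lem:deletion} to positions $m-2$ and $m$. Complete the $3N$
ballots to main votes with $p$ in position $m-1$. For a sufficiently large
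polynomial $J$, add $J-3N$ \emph{extra} votes with a guard $g$ in position
$m-2$, $p$ in position $m-1$, and a sink last. Put $P=(J-k)b_2$. So far $g$ has
penalty at most $P$.

Now add setup votes, each with one chosen candidate and two sinks in the
negative positions. Use them to make the penalty of each $c\in R$ equal to
$P-\need(c)$, and the penalties of three blockers equal to $P-kb_1$, $P-kb_2$,
and $P-kb_3$. Bring the penalty of $g$ into $[P,P+b_3)$. Give every other
candidate except $p$, including the three sinks, penalty at least $P$. A
feasible set of $k$ ballots gives a successful bribery, with the blockers in the
new negative positions.

Conversely, after any bribery the blockers have total penalty at most $3P$,
while $p$ has penalty at least $P$. So success forces equality in both. Exactly
$k$ main or extra votes are then bribed, and the blockers take all new negative
positions. Bribing an extra vote would leave $g$ with penalty below $P$. So only
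main votes are bribed, and they form a feasible set.

\smallskip
These cases cover all sparse vectors outside parts 1 and 2.
\end{proof}

One might hope to remove the proviso from part~3. The next theorem shows that,
unless $\p=\np$, the resulting statement is false.

\begin{theorem}\label{thm:large}
Plain bribery is in $\p$ for the rule $(M,0,\ldots,0,-M-1)$ with $M=2^{m^3}$.
\end{theorem}

\begin{proof}
Only the first and last candidate of a vote matter. So the problem is an integer
program with $O(m^2)$ variables, which count the deleted and the new votes of
each kind. Kannan's algorithm~\cite{Kan87} solves it in $m^{O(m^2)}$ times
polynomial time. This is polynomial if $n\ge M$. Assume now that $n<M$.

Let $L$ be the set of voters who rank $p$ last. Consider any vector
$(a,0,\ldots,0,-b)$ with $b\ge a$. If a voter outside $L$ is bribed and a voter
in $L$ is not, let the latter cast the new vote instead. Then $p$ gains at least
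$b$ points and no rival gains more than $a$. So we may assume that the voters of
$L$ are bribed before any others, and that new votes rank $p$ first.

If the budget is at most $\|L\|$, only voters of $L$ are bribed. Their number
fixes the score of $p$, and dynamic programming over the candidates decides
which first places to remove and where to put the new last places. Otherwise we
may assume that all of $L$ is bribed, so that $p$ is never last. Let $p$ have
$i_p$ first places, and let $c$ have $i$ first places and $j$ last places. Then
$c$ fails to beat $p$ exactly when $M(i-j-i_p)\le j$. As $j<M$, this says that
$i-j\le i_p$, which is the condition under First-Last. The same normal form
holds for First-Last, so its algorithm (Theorem~\ref{thm:known}) gives the
answer.
\end{proof}

\section{Conclusions}

With unboundedly many candidates, the condition $\alpha_2=\cdots=\alpha_m$
separates easy from hard weighted bribery even for small weights, and no
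relation between the vectors of a rule is needed. With prices, every vector
except First-Last is classified as easy or hard, and First-Last is equivalent to
a matching problem.

Two questions remain. We know neither a polynomial-time algorithm nor an
$\np$-hardness proof for Min-Cost Exact Bipartite Matching with binary costs,
and by Theorem~\ref{thm:priced} either one would complete the priced
classification. We also leave open the full classification of plain bribery for
sparse vectors with superpolynomial entries. Theorem~\ref{thm:large} shows that
it must depend on the arithmetic of those entries.

\begin{thebibliography}{MVV87}
\bibitem[BD10]{BD10} N.~Betzler and B.~Dorn. Towards a dichotomy for the
possible winner problem in elections based on scoring rules. \emph{Journal of
Computer and System Sciences}, 76(8):812--836, 2010.

\bibitem[Du26]{Du26} Y.~Du. Bipartite exact matching in P. arXiv:2604.01571,
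2026.

\bibitem[FH22]{FH22} Z.~Fitzsimmons and E.~Hemaspaandra. Insight into voting
problem complexity using randomized classes. In \emph{Proceedings of IJCAI},
2022. arXiv:2204.12856.

\bibitem[FH23]{FH23} Z.~Fitzsimmons and E.~Hemaspaandra. Using weighted matching
to solve 2-approval/veto control and bribery. arXiv:2305.16889, 2023.

\bibitem[FHH09]{FHH09} P.~Faliszewski, E.~Hemaspaandra, and L.~Hemaspaandra. How
hard is bribery in elections? \emph{Journal of Artificial Intelligence
Research}, 35:485--532, 2009. arXiv:cs/0608081.

\bibitem[GJ79]{GJ79} M.~Garey and D.~Johnson. \emph{Computers and
Intractability}. W.~H. Freeman, 1979.

\bibitem[HH07]{HH07} E.~Hemaspaandra and L.~Hemaspaandra. Dichotomy for voting
systems. \emph{Journal of Computer and System Sciences}, 73(1):73--83, 2007.

\bibitem[HHS14]{HHS14} E.~Hemaspaandra, L.~Hemaspaandra, and H.~Schnoor. A
control dichotomy for pure scoring rules. In \emph{Proceedings of AAAI}, 2014.

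\bibitem[HS16]{HS16} E.~Hemaspaandra and H.~Schnoor. Complexity dichotomies for
unweighted scoring rules. arXiv:1604.05264, 2016.

\bibitem[Kan87]{Kan87} R.~Kannan. Minkowski's convex body theorem and integer
programming. \emph{Mathematics of Operations Research}, 12(3):415--440, 1987.

\bibitem[Lin11]{Lin11} A.~Lin. The complexity of manipulating $k$-approval
elections. In \emph{Proceedings of ICAART}, 2011. arXiv:1005.4159.

\bibitem[MVV87]{MVV87} K.~Mulmuley, U.~Vazirani, and V.~Vazirani. Matching is as
easy as matrix inversion. \emph{Combinatorica}, 7(1):105--113, 1987.

\bibitem[PY82]{PY82} C.~Papadimitriou and M.~Yannakakis. The complexity of
restricted spanning tree problems. \emph{Journal of the ACM}, 29(2):285--309,
1982.
\end{thebibliography}

\end{document}
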